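\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Green--Griffiths locus and the maximum principle]{The Green--Griffiths locus of compact locally symmetric varieties via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Diverio and Rousseau proved that a compact quotient of a bounded symmetric domain of rank at least two is equal to its Green--Griffiths locus. We obtain their theorem from a single application of the maximum principle on a compact set of jets. The argument is the same for all domains and all cocompact lattices, and it needs no characteristic bundle, rigidity theorem or ergodic theory.
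\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected complex projective manifold, $A\to X$ an ample line bundle and $V\subset T_X$ a holomorphic subbundle. Denote by
$$
p\colon J_kV\to X
$$
the bundle of $k$-jets $j_k\varphi$ at $0$ of holomorphic germs $\varphi\colon(\mathbb C,0)\to X$ tangent to $V$. A jet is \emph{non constant} if one of $\varphi'(0),\dots,\varphi^{(k)}(0)$ is non zero, and \emph{regular} if $\varphi'(0)\ne0$. A jet differential
$$
P\in H^0(X,E^{GG}_{k,m}V^*\otimes A^{-1})
$$
is a holomorphic section of $p^*A^{-1}$ over $J_kV$ which gets multiplied by $\lambda^m$ when $\varphi(t)$ is replaced by $\varphi(\lambda t)$. In coordinates, it is a polynomial of weighted degree $m$ in $\varphi'(0),\dots,\varphi^{(k)}(0)$. By \cite{GG80,SY97,Dem97}, such a $P$ is a differential equation satisfied by all entire curves tangent to $V$. These curves are therefore confined to the following set.

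\begin{definition}
Let $B_k(X,V)\subset J_kV$ be the set of common zeros of all $P\in H^0(X,E^{GG}_{k,m}V^*\otimes A^{-1})$, for all $m\ge1$. The \emph{Green--Griffiths locus} $GG(X,V)$ consists of the points of $X$ over which $B_k(X,V)$ contains a non constant jet for every $k\ge1$. We drop $V$ from the notation when $V=T_X$.
\end{definition}

These sets do not depend on $A$ (Remark \ref{ind}). Lang asked whether $GG(X)$ is the exceptional set of $X$, that is, the Zariski closure of the union of its entire curves. In \cite[p.~200]{Lan86} he reports a counterexample of Green, a compact quotient of the bidisk. Diverio and Rousseau \cite{DR15} explained this example and extended it to all bounded symmetric domains of higher rank.

The purpose of this note is to give a short proof of their theorem. It rests on the following elementary criterion, in which $\Delta$ is the unit disk.

\begin{theorem}\label{criterion}
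Let $S\subset J_kV$ be a compact set. Assume that for each $\xi\in S$ there is a holomorphic map $\sigma\colon\Delta\to J_kV$ with
$$
\sigma(0)=\xi,\qquad \sigma(\Delta)\subset S,\qquad (p\circ\sigma)'(0)\ne0.
$$
Then $S\subset B_k(X,V)$.
\end{theorem}

The set $S$ is not required to be analytic, or even to be a manifold. As a first illustration, one recovers the case of products.

\begin{corollary}[{\cite[Corollary 1.4]{DR15}}]\label{product}
If $Y$ and $Z$ are projective manifolds of positive dimension, then $GG(Y\times Z)=Y\times Z$.
\end{corollary}

A quotient of a bounded symmetric domain of higher rank is in general not a product, but it is covered by immersed bidisks, and this is enough for Theorem \ref{criterion} to apply. We thus get the main result of \cite{DR15}.

\begin{theorem}[Diverio--Rousseau {\cite[Theorem 1.5]{DR15}}]\label{bsd}
Suppose that the universal cover of the projective manifold $X$ is a bounded symmetric domain $\Omega$.
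\begin{itemize}
\item[(i)] If $\Omega$ is not a ball, then $GG(X)=X$. More precisely, for every $x\in X$ there is a holomorphic immersion $\varphi\colon\Delta\to X$ with $\varphi(0)=x$ and $j_k\varphi\in B_k(X)$ for all $k\ge1$.
\item[(ii)] If $\Omega$ is a ball, then $GG(X)=\emptyset$.
\end{itemize}
\end{theorem}

Part (ii) is classical. Let us recall how (i) is obtained in \cite{DR15}. The first step is the following criterion, where $(\mathcal W^*)^{[d]}$ stands for the double dual of $(\mathcal W^*)^{\otimes d}$.

\begin{theorem}[Diverio--Rousseau {\cite[Theorem 1.3]{DR15}}]\label{sheaf}
If $\mathcal O_X(V)$ has a non zero saturated coherent subsheaf $\mathcal W$ with $H^0(X,(\mathcal W^*)^{[d]}\otimes A^{-1})=0$ for every $d\ge1$, then $GG(X,V)=X$.
\end{theorem}

The work then lies in finding $\mathcal W$ and proving the vanishing, and this is done separately in three cases. Quotients which split after a finite cover are reduced to products. Irreducible quotients of reducible domains require Mok's vanishing theorem for locally homogeneous bundles \cite{Mok89}. For irreducible domains, one passes to Mok's characteristic bundle, foliates it by minimal disks, and adapts the proof of Hermitian metric rigidity, which uses an integral formula and Moore's ergodicity theorem. A second approach, through Hecke correspondences and Hilbert modular subvarieties, applies to certain arithmetic quotients \cite{DR15,Rou18}. For jets of order one, the base locus was determined by Mok \cite{Mok89} for irreducible $\Omega$, and recently in general by Rapion \cite{Rap26} by means of Hodge theory and Nakamaye's theorem.

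Our proof of Theorem \ref{bsd}, which occupies Sections \ref{sec:criterion} and \ref{sec:bsd}, uses none of these results, nor Theorem \ref{sheaf}. Its ingredients do have precedents. The subharmonicity of $\log\|P\|$ is standard in proofs of the vanishing theorem for entire curves. Moving a minimal disk in a complementary direction, and viewing a norm as a function on $\Gamma\backslash\operatorname{Aut}(\Omega)$, where $\Gamma=\pi_1(X)$, are ideas from Mok's proof of metric rigidity. The closest argument known to us is \cite[Lemma 5.3]{DR15}, compared there with \cite{She95}. It treats irreducible quotients of the polydisk by combining the maximum principle with the density of the projection of $\Gamma$ to a factor. What we add is the observation that, if the twist by $A^{-1}$ is kept, its curvature gives a contradiction already at the point where the maximum is attained. Density and ergodicity, which serve to spread information over the whole quotient, are then unnecessary.

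In Section \ref{sec:sheaf}, which is independent of the preceding two, we also give a short proof of Theorem \ref{sheaf}.

\section{Proof of Theorem \ref{criterion}}\label{sec:criterion}

Since $A$ is ample, it carries a smooth Hermitian metric of positive curvature. For the dual metric, this means that $\log\|e\|^2$ is strictly plurisubharmonic for every local holomorphic frame $e$ of $A^{-1}$.

\begin{proof}[Proof of Theorem \ref{criterion}]
Suppose that some $P\in H^0(X,E^{GG}_{k,m}V^*\otimes A^{-1})$ does not vanish identically on $S$. The continuous function $\|P\|$ then attains a positive maximum on $S$, say at $\xi$. Take $\sigma$ as in the statement, put $c=p\circ\sigma$, and choose a frame $e$ of $A^{-1}$ near $c(0)$. For $w$ close to $0$ we can write $P(\sigma(w))=a(w)\,e(c(w))$, with $a$ holomorphic and nowhere zero. Thus
$$
\log\|P(\sigma(w))\|^2=\log|a(w)|^2+\log\|e(c(w))\|^2.
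$$
The first term on the right is harmonic. The second has positive Laplacian at $0$, because $c'(0)\neq0$. But the left hand side has a maximum at $0$, because $\sigma(\Delta)\subset S$, so its Laplacian there is non positive. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{product}]
Given $y\in Y$, choose a germ $\psi\colon(\mathbb C,0)\to(Y,y)$ with $\psi'(0)\ne0$. Let $S$ be the set of $k$-jets of the curves $t\mapsto(\psi(t),z)$, for $z\in Z$. It is a compact complex manifold made of regular jets, and $p$ maps it isomorphically onto $\{y\}\times Z$. Theorem \ref{criterion} applies for every $k$, so $\{y\}\times Z\subset GG(Y\times Z)$.
\end{proof}

\section{Green--Griffiths locus of quotients of bounded symmetric domains}\label{sec:bsd}

Let $\Omega$ be a bounded symmetric domain with its Bergman metric, and let $G$ be the full group of biholomorphisms of $\Omega$, with the topology of locally uniform convergence. The group $G$ acts transitively and by isometries. For each $a\in\Omega$ it contains the symmetry $s_a$, which reverses the geodesics through $a$. The rank of $\Omega$ is one exactly when $\Omega$ is biholomorphic to a ball. For these basic facts see \cite{Hel78,Mok89}. We need two other classical results, neither of which involves a lattice.

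\begin{itemize}
\item \emph{H.~Cartan's theorem} \cite[Chapter 5]{Nar71}. The action of $G$ is proper. In particular, $\{g\in G\mid g(o)\in D\}$ is compact for every $o\in\Omega$ and every compact $D\subset\Omega$.
\item \emph{The polydisk theorem} \cite{Wol72}, \cite[Chapter 5]{Mok89}. If $\Omega$ has rank $r$, it contains a totally geodesic complex submanifold $\Pi$ which is holomorphically isometric to a product $\Delta^r$ of Poincar\'e disks, each of some constant negative curvature. (For reducible $\Omega$, take the product of the polydisks of the factors.)
\end{itemize}

\subsection{The case of higher rank}

The assumption on the rank enters only through the next lemma. It is a well known complement to the polydisk theorem.

\begin{lemma}\label{bidisk}
If $\Omega$ has rank at least two, there are a holomorphic embedding $F\colon\Delta^2\to\Omega$ and elements $g_w\in G$, for $w\in\Delta$, such that
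$$
F(z,w)=g_w\bigl(F(z,0)\bigr)\quad\text{for all } z,w\in\Delta.
$$
\end{lemma}

\begin{proof}
Identify $\Pi$ with $\Delta^r$ and set $F(z,w)=(z,w,0,\dots,0)$. Since $\Pi$ is totally geodesic, for $a\in\Pi$ the map $s_a$ restricts to the geodesic symmetry of $\Delta^r$ at $a$, which acts factor by factor. Let $b\in\Delta$ be the hyperbolic midpoint of $0$ and $w$. Then $s_{F(0,0)}$ sends $F(z,0)$ to $F(-z,0)$, and $s_{F(0,b)}$ sends $F(-z,0)$ to $F(z,w)$. Take $g_w=s_{F(0,b)}\circ s_{F(0,0)}$.
\end{proof}

\begin{example}
For the domain of $2\times2$ matrices of operator norm less than one, and for that of the symmetric ones, one can take $F(z,w)=\operatorname{diag}(z,w)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{bsd} (i)]
Let $\pi\colon\Omega\to X$ be the universal covering and $\Gamma\subset G$ its deck group. Take $F$ as in Lemma \ref{bidisk} and put $o=F(0,0)$. Each $g\in G$ defines a holomorphic immersion
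$$
\varphi_g\colon\Delta\to X,\qquad \varphi_g(z)=(\pi\circ g\circ F)(z,0).
$$
Fix $k\ge1$. We check that Theorem \ref{criterion} applies to
$$
S=\{j_k\varphi_g\mid g\in G\}\subset J_kT_X.
$$

\emph{The set $S$ is compact.} As $X$ is compact, there is a compact set $D\subset\Omega$ with $\Gamma D=\Omega$. Then $C=\{g\in G\mid g(o)\in D\}$ is compact and $G=\Gamma C$. Since $\varphi_{\gamma g}=\varphi_g$ for $\gamma\in\Gamma$, the set $S$ is the image of $C$ under $g\mapsto j_k\varphi_g$. This map is continuous by the Cauchy estimates.

\emph{Each point of $S$ is the center of a suitable disk.} Given $g\in G$, let $\sigma(w)$ be the $k$-jet at $z=0$ of the curve
$$
z\mapsto(\pi\circ g\circ F)(z,w).
$$
The map $\sigma\colon\Delta\to J_kT_X$ is holomorphic because $\pi\circ g\circ F$ is, and $\sigma(0)=j_k\varphi_g$. By Lemma \ref{bidisk}, $\sigma(w)=j_k\varphi_{gg_w}\in S$ for all $w\in\Delta$. Finally, $p\circ\sigma$ is the immersion $w\mapsto(\pi\circ g\circ F)(0,w)$.

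Hence $j_k\varphi_g\in B_k(X)$ for all $g$ and all $k$. Since $G$ is transitive on $\Omega$, every point of $X$ is of the form $\pi(g(o))=\varphi_g(0)$.
\end{proof}

\subsection{The case of the ball}

For completeness, we include the standard argument.

\begin{proof}[Proof of Theorem \ref{bsd} (ii)]
Up to a constant factor, the Bergman metric of $\mathbb B^n$ is
$$
\|v\|_z^2=\frac{|v|^2}{1-|z|^2}+\frac{|\langle v,z\rangle|^2}{(1-|z|^2)^2}.
$$
It induces a metric on the tautological bundle $\mathcal O(-1)$ over the bundle of lines $q\colon P(T_X)\to X$. For the local frame $v=(1,u)$, $u\in\mathbb C^{n-1}$, we find
$$
\log\|v\|_z^2=|u|^2+|z|^2+|z_1|^2+O\bigl((|z|+|u|)^3\bigr),
$$
which is strictly plurisubharmonic at $(z,u)=(0,0)$. Since $G$ is transitive on the tangent lines of $\mathbb B^n$, the curvature of $\mathcal O(1)$ is positive everywhere. By Kodaira's embedding theorem $\mathcal O(1)$ is ample, so $\mathcal O(m)\otimes q^*A^{-1}$ is globally generated for large $m$. Its sections are the elements of $H^0(X,E^{GG}_{1,m}T_X^*\otimes A^{-1})$. Thus $B_1(X)$ contains no non zero vector, and $GG(X)=\emptyset$.
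\end{proof}

\section{Subsheaves and Green--Griffiths locus}\label{sec:sheaf}

We now turn to Theorem \ref{sheaf}. Recall that $J_1V=V$ and $E^{GG}_{1,d}V^*=S^dV^*$. The following lemma reduces the question to order one.

\begin{lemma}\label{orderone}
A point $x\in X$ lies in $GG(X,V)$ as soon as $B_1(X,V)$ contains a non zero vector of $V_x$.
\end{lemma}

\begin{proof}
For any $y\in X$ and $v\in V_y$, choose a germ $\psi$ tangent to $V$ with $\psi(0)=y$ and $\psi'(0)=v$, for instance an integral curve of a local section of $V$. Let $\epsilon(v)\in J_kV$ be the $k$-jet of $t\mapsto\psi(t^k)$. In coordinates, $\psi(t^k)=y+t^kv+O(t^{k+1})$. So $\epsilon\colon V\to J_kV$ is well defined and holomorphic, and it sends non zero vectors to non constant jets.

If $P\in H^0(X,E^{GG}_{k,m}V^*\otimes A^{-1})$, then $P(\epsilon(\lambda^kv))=\lambda^mP(\epsilon(v))$. Hence $P\circ\epsilon$ is zero if $k$ does not divide $m$, and is a section of $S^{m/k}V^*\otimes A^{-1}$ if it does. It follows that $\epsilon$ maps $B_1(X,V)$ into $B_k(X,V)$.
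\end{proof}

Let $\mathcal W$ be as in Theorem \ref{sheaf}, and let $U\subset X$ be the dense Zariski open set where $\mathcal O_X(V)/\mathcal W$ is locally free. Over $U$, the sheaf $\mathcal W$ is given by a subbundle $W\subset V|_U$ of rank $s\ge1$.

\begin{proof}[Proof of Theorem \ref{sheaf}]
By hypothesis, every global section of the bundle $S^dV^*\otimes A^{-1}\subset(V^*)^{\otimes d}\otimes A^{-1}$ has zero image in $(\mathcal W^*)^{[d]}\otimes A^{-1}$. Therefore $W\subset B_1(X,V)$. For any Hermitian metric on $V$, the unit vectors of $B_1(X,V)$ form a compact set. Its projection contains $U$, and so is all of $X$. Lemma \ref{orderone} concludes the proof.
\end{proof}

The jets used in this proof are not regular when $k\ge2$, whereas the proof in \cite{DR15} also provides regular jets over $U$. This extra information is recovered as follows. The argument is a variant of theirs, with a leading term in place of the filtration of $E^{GG}_{k,m}W^*$.

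\begin{proposition}
Under the assumptions of Theorem \ref{sheaf}, $J_kW\subset B_k(X,V)$ for all $k\ge1$.
\end{proposition}

\begin{proof}
Cover $U$ by charts in which $dz_1,\dots,dz_s$ restrict to a frame of $W^*$. In such a chart, a germ $\varphi$ tangent to $W$ is determined by its origin and its first $s$ components, and these can be prescribed freely. So the vectors $\eta_j=(\varphi_1^{(j)}(0),\dots,\varphi_s^{(j)}(0))$, $1\le j\le k$, are fiber coordinates on $J_kW$. Let $M$ be the transition matrix of $W$ between two charts. Differentiating the relation $\tilde\eta_1=M\eta_1$ along $\varphi$ gives
$$
\tilde\eta_j=M\eta_j+(\text{terms of ordinary degree at least two in }\eta_1,\dots,\eta_{j-1}).
$$

Suppose that $P\in H^0(X,E^{GG}_{k,m}V^*\otimes A^{-1})$, $m\ge1$, is not zero on $J_kW$. Let $d\ge1$ be the least ordinary degree of a monomial occurring in $P|_{J_kW}$ in any of the charts. By the formula above, the parts of degree $d$ glue to a non zero section of $S^d\bigl((W^*)^{\oplus k}\bigr)\otimes A^{-1}$ over $U$. This bundle embeds in a direct sum of copies of $(W^*)^{\otimes d}\otimes A^{-1}$, so $(\mathcal W^*)^{[d]}\otimes A^{-1}$ has a non zero section over $U$. Since $\mathcal W$ is saturated, $X\setminus U$ has codimension at least two, and sections of a reflexive sheaf extend across it. This contradicts the hypothesis.
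\end{proof}

\begin{remark}\label{ind}
All the proofs above work for an arbitrary ample $A$. The independence of $B_k(X,V)$ from this choice is seen as in \cite[Lemma 2.2]{DR15}. Let $A'$ be another ample line bundle, and let $P$, with values in $A^{-1}$, be non zero at $\xi$. For large $\ell$ there is a section $\tau$ of $A^{\ell}\otimes(A')^{-1}$ which is non zero at $p(\xi)$. Then $P^\ell\tau$ has values in $(A')^{-1}$ and is non zero at $\xi$.
\end{remark}

\section{Final remarks}

Lemma \ref{orderone} shows that the Green--Griffiths locus, when defined with non constant jets, is determined in order one. It is therefore natural to consider also the smaller locus defined with regular jets. Theorem \ref{bsd} holds with either convention, since the jets constructed in Section \ref{sec:bsd} are regular. As invariant jet differentials are particular jet differentials, it also follows that the Demailly--Semple locus of \cite{DR15} is all of $X$ in higher rank.

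The twist by $A^{-1}$ cannot be removed from Theorem \ref{criterion}. On a product of two curves of positive genus, a non zero holomorphic $1$-form on the first factor does not vanish on all the sets $S$ used for Corollary \ref{product}. For irreducible $\Omega$ of higher rank, the proof in \cite{DR15} goes through a vanishing theorem without twist on the characteristic bundle. That intermediate statement is not needed for Theorem \ref{bsd}, and we do not reprove it. Nor do we treat the non compact Siegel modular varieties discussed there, since our argument uses the compactness of $\Gamma\backslash G$.

\end{document}
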